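\documentclass[a4paper,11pt]{article}
\usepackage[total={6.1in,8.5in}]{geometry}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\lnb}{\overline{\ln}\,}
\newcommand{\cA}{{\cal A}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cO}{{\cal O}}

\title{Next-to-Leading Loop Effects in Pseudoscalar-Higgs Portal Dark Matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A dark fermion with a pseudoscalar Yukawa coupling $g_d$ acquires its spin independent scattering amplitude from loops, and this amplitude has so far been known at order $g_d^2$. We calculate the complete two-loop contribution of the dark sector, for arbitrary masses and at first order in the Higgs portal couplings. Closed forms are given for a light and a heavy mediator. In both limits the cross section induced by the quadratic portal drops by about $10\%$ for $g_d=1$ and $36\%$ for $g_d=2$. The cubic coupling of the mediator generates a divergent CP-odd fermion mass at two loops, so the vanishing of the tree level amplitude holds at one renormalization scale only.
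\end{abstract}

\section{Introduction}

It is still unknown what dark matter (DM) is made of and whether it feels any force other than gravity. Its abundance is fixed precisely by the cosmic microwave background \cite{Planck}. Direct detection (DD) experiments, meanwhile, exclude spin independent (SI) DM-nucleon cross sections down to $2.2\times10^{-48}\,{\rm cm}^2$ at a mass of 40 GeV \cite{LZ}.

These limits draw attention to models in which tree level scattering is suppressed by the momentum transfer. A fermion with a pseudoscalar mediator is a standard example. Its SI signal starts at one loop, while the relic density often calls for a Yukawa coupling $g_d$ of order one or larger. The next order in $g_d$ is then a natural source of error.

Ghorbani and Ghorbani \cite{GG} computed the one-loop triangle diagrams in the singlet model with a Higgs portal and scanned $g_d$ up to 3. For two Higgs doublets and a pseudoscalar, loop-induced scattering was studied in \cite{Ipek,BBS,AFH,AFHS,ADP}. General CP phases were treated in \cite{EK}, and an effective theory with all relevant quark and gluon operators in \cite{Bell}. The two-loop diagrams of \cite{AFH,EK,Bell} contain a heavy quark loop and belong to the leading order in $g_d$. To our knowledge, no calculation of the SI amplitude in these models goes beyond order $g_d^2$.

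In this work we obtain the next order in the model of \cite{GG}. It consists of the $g_d^4$ terms and the corrections from the self-couplings of the mediator. We differentiate the DM pole mass with respect to a background Higgs field, as in the Higgs low-energy theorem \cite{LET} and in two-loop studies of the nucleon sigma term \cite{Schindler}. Two-loop fermion pole masses are known for a general theory in terms of basis integrals \cite{Martin05}. We derive the required derivatives directly, because the pseudoscalar vertex makes them short. Since one of them is the DM matrix element of the squared mediator field, it also gives the dark Yukawa correction to the corresponding triangle diagrams of \cite{AFH,Bell}.

Sec.~\ref{model} defines the model and its parameters. Sec.~\ref{DD} presents the two-loop cross section, its limits and its consequences, and Sec.~\ref{concl} concludes. The derivations are in two appendices.

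\section{The Pseudoscalar Model}
\label{model}

The standard model (SM) is extended by a singlet fermion $\psi$ and a real singlet $P$, with
\begin{align}
{\cal L}_{\rm DM}&=\bar\psi(i\slashed\partial-m_{\rm dm}-im_5\gamma^5)\psi-ig_dP\bar\psi\gamma^5\psi\,,\\
{\cal L}_{\rm scalar}&=\frac12(\partial P)^2+g_0P-\frac{m^2}{2}P^2-\frac{g_3}{6}P^3-\frac{g_4}{24}P^4-(g_1P+g_2P^2)\,\cO\,.
\end{align}
Here $\cO=H^\dagger H-v_h^2/2$, so the Higgs vacuum value is absorbed in $m^2$ and $g_0$. We choose $g_0$ such that $\langle P\rangle=0$ to all orders. The model of \cite{GG} has $m_5=0$. We shall need $m_5$ as a two-loop counterterm, and we count it as a quantity of that order.

The mixing angle of the two scalars is $\theta\simeq g_1v_h/(m_h^2-m_s^2)$, where $m_s$ is the singlet mass. We work at first order in the portal couplings $g_1$ and $g_2$, as is appropriate for values like $\sin\theta=0.02$ and $g_2=0.1$ used in \cite{GG}. The box diagrams on the quark line are of second order.

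All couplings are $\overline{\rm MS}$ parameters at the scale $\mu$. We denote the DM pole mass by $M$ and the inverse $P$ propagator at zero momentum by $x$. The latter equals $m_s^2$ at tree level, and the one-loop relation is eq.~\eqref{pole}. We also write
\begin{equation}
\kappa=\frac1{16\pi^2}\,,\qquad y=M^2\,,\qquad \beta=\frac xy\,,\qquad \lnb z=\ln\frac z{\mu^2}\,.
\end{equation}
A closed fermion loop carries a factor $n$. It is $1$ for Dirac DM and $1/2$ for Majorana DM, for which ${\cal L}_{\rm DM}$ has an overall factor $1/2$.

\section{Direct Detection}
\label{DD}

At first order in the portal, the amplitude is the product of $\langle\psi|g_1P+g_2P^2|\psi\rangle$ and $\langle N|\cO|N\rangle$. We neglect the momentum transfer relative to $m_s$ and $M$. The first factor is then $dM/d\cO$ by the Feynman-Hellmann theorem. The second is $-f_Nm_N/m_h^2$, with $f_N\simeq0.28$ in \cite{GG}. To all orders in the dark couplings,
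\begin{equation}
\sigma_{\rm SI}=\frac{\mu_N^2f_N^2m_N^2}{4\pi M^2m_h^4}\,\cA^2\,,\qquad \cA=\frac{dM^2}{d\cO}\,,
\label{sigma}
\end{equation}
where $\mu_N$ is the DM-nucleon reduced mass. SM corrections change only the prefactor.

A constant $\cO$ shifts $m^2$ by $2g_2\cO$ and moves the minimum $w=\langle P\rangle$. The slope of the effective potential changes by $(g_1+\kappa g_2g_3\lnb x)\cO$, where the second term comes from the one-loop tadpole $\frac12\kappa g_3x(\lnb x-1)$. Its curvature is $x$. Hence
\begin{equation}
\cA=2g_2X-\frac{g_1+\kappa g_2g_3\lnb x}{x}\,Y\,,\qquad
X=\frac{\partial M^2}{\partial m^2}\,,\quad Y=\frac{\partial M^2}{\partial w}\,,
\label{master}
\end{equation}
where $M$ is computed from one-particle irreducible diagrams at fixed $w$. One-loop accuracy suffices in the coefficient of $Y$, because $Y$ itself starts at one loop.

Our main result, derived in appendix \ref{diagrams}, is
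\begin{align}
X&=\kappa g_d^2X_1+\kappa^2g_d^2\Big\{g_d^2\,(X_q+nX_f)+\frac{g_4}{2}X_1\lnb x+g_3^2X_s\Big\}\,,\label{X}\\
Y&=g_3X+2g_dm_5+\kappa^2g_d^2g_3\,\big\{2g_d^2\,W+g_4Y_4\big\}\,.\label{Y}
\end{align}
To give the loop functions we introduce the elementary integrals
\begin{equation}
\begin{aligned}
\{b(D),c(D)\}&=-\int_0^1dt\,\{1-t,\,t\}\,\lnb\big[t^2y+(1-t)x+t(1-t)D\big]\,,\\
J_a(z)&=-\int_0^1dt\,\lnb\big[a+t(1-t)z\big]\,,
\end{aligned}
\end{equation}
together with $B=b+c$, $e(D)=2y\,[c(D)-c(0)]/D$ and $\omega=b+e$. A dot denotes $\partial/\partial x$ at fixed $D$. For $0<u<1$ we set
\begin{equation}
\tau_0=\frac{1-u}{u}\,x\,,\quad \tau=\tau_0+uy\,,\quad z=\frac{u^2y}{1-u}\,,\qquad
\cI[\chi]=\int_0^1\frac{u^3(2-u)\,\chi(z)\,du}{[u^2+(1-u)\beta]^2}\,.
\end{equation}
The one-loop function and the corrections to the scalar line are
\begin{equation}
\begin{aligned}
X_1&=-\cI[1]=-2\int_0^1\frac{t(1-t)\,dt}{t^2+(1-t)\beta}\,,& X_f&=4\,\cI\Big[\frac{zJ_y(z)}{z+x}\Big]\,,\\
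X_s&=\cI\Big[\frac12\partial_xJ_x(z)-\frac{J_x(z)-J_x(0)}{z+x}\Big]\,,& Y_4&=\cI[J_x]\,.
\end{aligned}
\label{scalarline}
\end{equation}
The crossed and rainbow diagrams give $X_q=X_c+R_1+R_2-\omega(0)X_1$, where
\begin{align}
X_c&=2\int_0^1du\,\frac{1-u}{u}\big\{B(\tau)-J_y(\tau_0)\big\}+2\,\cI[J_y]+\partial_x(x^2K_1)\,,\label{Xc}\\
R_1&=\int_0^1du\,\frac{1-u}{u}\Big\{\frac{2uy}{\tau}\,\omega(\tau)-e(\tau)\Big\}\,,\label{R1}\\
R_2&=y\int_y^\infty\frac{dD}{D}\Big\{2\,\frac{D-y}{D}\,\dot c(D)-\dot b(D)\Big\}
+y\int_0^1du\,\frac{u^2y-x}{\tau}\Big\{\frac{2\tau_0}{u\tau}\,\dot c(\tau)-\dot b(\tau)\Big\}\,.\label{R2}
\end{align}
The diagram in which three scalars meet at the $g_3$ vertex gives
\begin{equation}
W=2U_1-U_2-\frac12B(0)^2+\frac32\,xK_2\,.\label{W}
\end{equation}
The functions $K_{1,2}$ and $U_{1,2}$ are standard finite two-loop integrals, defined in appendix \ref{diagrams}. These formulas hold for any $\beta>0$.

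At leading order, eq.~\eqref{master} reduces to $\cA=\kappa g_d^2X_1\,(2g_2-g_1g_3/x)$. This is the coupling structure of the $ssh$ and $sss$ triangles of \cite{GG}. The other four triangles are of higher order in the portal, since each internal Higgs line couples to $\psi$ with strength $g_d\sin\theta$. These mixing factors do not appear in the amplitude printed in \cite{GG}. They are needed for the amplitude to vanish when $g_1=g_2=0$.

The $g_d^4$ terms can be integrated in closed form in two limits, as shown in appendix \ref{limits}. For a light mediator let $r=\sqrt\beta$ and $\ell=\ln(1/\beta)$. At $\mu=M$, and up to terms of order $\beta\ell^2$,
\begin{equation}
\begin{aligned}
X_1&=-\ell+2-\frac{3\pi}{2}r\,,& X_q&=8\ell-20+\frac{2\pi^2}{3}+\frac{3\pi}{2}r\,,\\
X_f&=\frac{8\pi^2}{3}-28\,,& W&=\frac72+\pi^2-2\pi r\Big(\ell+\frac{2\pi}{\sqrt3}\Big)\,.
\end{aligned}
\label{light}
\end{equation}
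For a heavy mediator, at $\mu^2=x$ and at leading power,
\begin{equation}
X_1=-\frac1\beta\,,\qquad X_q=\frac{25}{4\beta}\,,\qquad X_f=\frac2\beta\,.
\label{heavy}
\end{equation}

The integral that defines $W$ has an overall divergence. Its subtraction requires $m_5$, which therefore runs as
\begin{equation}
\mu\frac{dm_5}{d\mu}=-2\kappa^2g_d^3g_3\,.\label{m5}
\end{equation}
This agrees with the general two-loop equation for fermion masses \cite{RGE}. In eq.~\eqref{Y}, $m_5$ produces unsuppressed SI scattering at tree level. Thus, for $g_1g_3\neq0$, a prediction beyond one loop must specify the scale $\Lambda$ at which $m_5$ vanishes. Moving this scale from $M$ to $\Lambda$ adds $\ln(\Lambda^2/M^2)$ to $W$ at leading logarithmic order.

The result passes three further checks. It is independent of $\mu$ (appendix \ref{diagrams}). The coefficient $8$ in eq.~\eqref{light} follows separately from the low-energy theory, and the number $25/4$ in eq.~\eqref{heavy} follows separately from the known two-loop anomalous dimension (appendix \ref{limits}).

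We now estimate the size of the effect. The corrections from the self-couplings are of relative order $\kappa g_4$ and $\kappa g_3^2/x$, times logarithms. For instance, $-1/x\le\partial_xJ_x\le0$ and $0\le J_x(0)-J_x(z)\le z/6x$ give $|X_s|\le|X_1|/2x$. If $P=0$ is the global minimum of the tree level potential at $\cO=0$, then $g_3^2\le3g_4x$, and both corrections are small for small $g_4$. Dropping them and taking $m_5(\mu)=0$, we have
\begin{equation}
\cA=\kappa g_d^2X_1\Big\{2g_2\big(1-\rho_2\kappa g_d^2\big)-\frac{g_1g_3}{x}\big(1-\rho_1\kappa g_d^2\big)\Big\}\,,
\label{rho}
\end{equation}
with $\rho_2=(X_q+nX_f)/|X_1|$ and $\rho_1=\rho_2+2W/|X_1|$. Table \ref{tab} lists the values that follow from eqs.~\eqref{light} and \eqref{heavy}.

\begin{table}[h]
\centering
\begin{tabular}{c|ccc|ccc}
 & \multicolumn{3}{c|}{$g_2$ term} & \multicolumn{3}{c}{$g_1g_3$ term}\\
$m_s/M$ & $\rho_2$ & $g_d=1$ & $g_d=2$ & $\rho_1$ & $g_d=1$ & $g_d=2$\\ \hline
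0.02 & 8.0 & 0.90 & 0.63 & 12.1 & 0.85 & 0.48\\
0.05 & 7.8 & 0.90 & 0.64 & 12.7 & 0.85 & 0.46\\
$\gg1$ & 8.25 & 0.90 & 0.63 & & &
\end{tabular}
\caption{The coefficients $\rho_i$ for Dirac DM, and the ratio $(1-\rho_i\kappa g_d^2)^2$ of the corrected to the one-loop cross section when one term of eq.~\eqref{rho} dominates. The scale is $\mu=M$ in the first two rows and $\mu=m_s$ in the last.}
\label{tab}
\end{table}

For comparison, the hadronic uncertainty quoted in \cite{GG} for a point with $g_d\simeq2.2$ is $4\%$. At such couplings the two-loop correction is about ten times larger. Little of it is due to the $\overline{\rm MS}$ scheme: for a light mediator, using the on-shell Yukawa coupling only replaces $\rho_i$ by $\rho_i-1$. At $g_d=3$ the correction reaches about half of the amplitude or more, so exclusions drawn from the one-loop formula are unreliable there.

The one-loop amplitude vanishes at $g_1g_3=2g_2x$. At this blind spot, eq.~\eqref{rho} gives the first nonzero term, $\cA=-4\kappa^2g_d^4g_2W$. The zero moves to
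\begin{equation}
\frac{g_1g_3}{2g_2x}=1+(\rho_1-\rho_2)\kappa g_d^2\,,
\end{equation}
a shift of $10$--$12\%$ for $g_d=2$ in the first two rows of the table.

\section{Conclusions}
\label{concl}

We have extended the SI cross section of pseudoscalar-Higgs portal DM from one loop to two loops in the dark sector. Eqs.~\eqref{sigma}--\eqref{W} give the complete result at first order in the portal, for Dirac or Majorana DM and any mass ratio. For a light or a heavy mediator, the amplitude induced by $P^2H^\dagger H$ is reduced by a fraction close to $g_d^2/2\pi^2$. For a light mediator and $m_5(M)=0$, the amplitude induced by mixing is reduced further. That amplitude also depends on a CP-odd mass which cannot vanish at all scales.

Our comparison is made at fixed couplings. We have not recomputed the relic density at the same order, nor evaluated the loop functions numerically at intermediate masses. Both steps are needed to update a scan of the thermal parameter space.

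\appendix

\section{DD amplitude at two loops}
\label{diagrams}

We use Euclidean momenta with $p^2=-y$ in $d=4-2\epsilon$ dimensions. The measure is $\int_k=\mu^{2\epsilon}e^{\gamma_E\epsilon}\int d^dk/\pi^{d/2}$. Let
\[
E=k^2+x\,,\qquad D=k^2+2pk\,,\qquad \hat k=i\slashed k\,,\qquad \Gamma=i\gamma^5\,.
\]
Subscripts $1$, $2$, $12$ and $3$ refer to $k_1$, $k_2$, $k_1+k_2$ and $k_1-k_2$. Bold letters denote unsubtracted integrals. The fermion propagator is $S=(M-\hat p-\hat k)/D$, and the on-shell spinor obeys $\hat p\,u_p=-Mu_p$ and $\bar u_pu_p=1$. It follows that
\begin{equation}
S\Gamma u_p=\frac{\Gamma\hat ku_p}{D}\,,\qquad \bar u_p\Gamma S=\frac{\bar u_p\hat k\Gamma}{D}\,,\qquad \bar u_p\hat ku_p=\frac{pk}{M}\,.
\label{dirac}
\end{equation}

\paragraph{Reduction of the integrals.}
For convergent integrals we have
\begin{align}
\int_k\frac{\{1,\,2pk\}}{E^2}\,\varphi(D)&=\int_0^1du\,\frac{1-u}{u}\,\{1,\,2uy\}\,\varphi(\tau)\,,\label{L1}\\
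\int_k\frac{\{1,\,2pk\}}{E}\,\varphi(D)&=\int_0^1du\,\Big(\frac{x}{u^2}-y\Big)\{1-u,\;y(1-u^2)\}\,\varphi(\tau)\,,\label{L2}\\
\int_k\frac{2pk}{DE^2}\,\chi(k^2)&=y\int_0^\infty\frac{u^2\chi(z)\,dz}{(z+x)^2}=\cI[\chi]\,.\label{L3}
\end{align}
All functions below are superpositions of poles $1/(D+\sigma)$ or $1/(k^2+\sigma)$ with $\sigma\ge0$, and of their derivatives. It is therefore enough to treat one pole. For $1/(D+\sigma)$, a Feynman parameter $u$ gives the shift $k\to k-up$ and the denominator $u(\tau+\sigma)$. This proves eq.~\eqref{L1}. With one power of $E$ the result is a logarithm, and integration by parts with $d\tau/du=y-x/u^2$ gives eq.~\eqref{L2}. Terms independent of $\sigma$ cancel in a convergent superposition. For $1/(k^2+\sigma)$ the denominator is $(1-u)(z+\sigma)$, and the same step gives eq.~\eqref{L3}. This last representation is familiar from the muon anomalous moment \cite{LPR}.

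\paragraph{One loop.}
At external momentum $l$, with $D=l^2+y$, the self-energy is $\Sigma_1=\kappa g_d^2\,[M{\bf B}(D)+\hat l\,{\bf b}(D)]$. Here ${\bf B}=B+1/\epsilon$ and ${\bf b}=b+1/2\epsilon$ up to $O(\epsilon)$. The mass shift and the residue are
\begin{equation}
2M\delta M=2\kappa g_d^2\,y\,{\bf c}(0)=\kappa g_d^2\int_k\frac{2pk}{DE}\,,\qquad
Z=1-\kappa g_d^2\Big(\omega(0)+\frac1{2\epsilon}\Big)\,.
\label{one}
\end{equation}
Differentiating the mass shift gives $X_1$. In general, the pole condition implies $X=2MZ\,\bar u_p(\partial\Sigma/\partial m^2)u_p$ at fixed bare fermion mass. When we express the bare mass through $M$, the insertion $-\delta M$ is therefore not differentiated. The factor $Z$ supplies the term $-\omega(0)X_1$ of $X_q$.

There are six irreducible self-energy diagrams at two loops. They are the crossed diagram, the rainbow, three insertions in the scalar line, and the diagram with one $g_3$ vertex.

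\paragraph{Crossed diagram.}
By eq.~\eqref{dirac}, the numerator is
\begin{equation}
2M\,\bar u_p\hat k_2(M-\hat p-\hat k_1-\hat k_2)\hat k_1u_p
=2M\,\bar u_p\big(D_1\hat k_2+k_2^2\hat k_1\big)u_p=D_1D_2-k_1^2k_2^2\,.
\end{equation}
The contribution to $2M\Sigma$ is $-\kappa^2g_d^4\,C$, where
\begin{equation}
C=\int_{k_1,k_2}\frac{D_1D_2-k_1^2k_2^2}{D_1D_2D_{12}E_1E_2}\,.
\label{C}
\end{equation}
By symmetry we may differentiate only $E_1$ and multiply by two. Writing $k_2^2=E_2-x$, we find
\begin{equation}
-\partial_xC=2\int_k\frac1{E^2}\Big\{{\bf B}(D)-\frac{k^2}{D}{\bf J}_y(k^2)\Big\}+\partial_x(x^2K_1)\,,\quad
K_1=\int_{k_1,k_2}\frac1{D_1D_2D_{12}E_1E_2}\,.
\end{equation}
The outer integral converges, and the inner poles give $-2{\bf X}_1/\epsilon$. Now use $k^2=D-2pk$, eq.~\eqref{L3}, and eq.~\eqref{L1} together with its $p=0$ version. The finite part is eq.~\eqref{Xc}.

\paragraph{Rainbow diagram.}
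We insert $\Sigma_1-\delta M$ in the fermion line with momentum $l=p+k$ and use $\hat k\hat l\hat ku_p=-(D\hat k+Mk^2)u_p$. The contribution to $2M\Sigma$ is
\begin{equation}
\kappa^2g_d^4\int_k\frac1E\Big\{\frac{k^2}{D}\,e(D)-\frac{2pk}{D}\,{\bf b}(D)\Big\}\,.
\label{rainbow}
\end{equation}
Differentiating the outer and the inner scalar propagator gives, respectively,
\begin{equation}
R_1=\int_k\frac1{E^2}\Big\{\frac{2pk}{D}\,\omega-e\Big\}\,,\qquad
R_2=\int_k\frac1E\Big\{\frac{2yk^2}{D^2}\,\dot c-\frac{2pk}{D}\,\dot b\Big\}\,,
\label{R12}
\end{equation}
and a pole $-{\bf X}_1/2\epsilon$. Both integrals converge. Eqs.~\eqref{L1} and \eqref{L2} turn them into eqs.~\eqref{R1} and \eqref{R2}, once we note that $\int_0^1du\,(x/u^2-y)\varphi(\tau)=\int_y^\infty\varphi\,dD$.

The poles of the crossed diagram, the rainbow and $Z$ add up to $-3{\bf X}_1/\epsilon$. They cancel against the Yukawa counterterm, $g_d^2\to g_d^2(1+3\kappa g_d^2/\epsilon)$ in the absence of closed fermion loops.

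\paragraph{Scalar line.}
The renormalized inverse propagator is
\begin{equation}
G^{-1}=k^2+m^2+\kappa\Big\{ng_d^2\big[2k^2J_y-4y(\lnb y-1)\big]+\frac{g_4}{2}x(\lnb x-1)-\frac{g_3^2}{2}J_x\Big\}\,,
\end{equation}
where $J_{x,y}$ are evaluated at $k^2$. The definition $x=G^{-1}(0)$ gives
\begin{equation}
m_s^2=x\big[1-2n\kappa g_d^2\,{\rm Re}\,J_y(-x)\big]-\kappa g_3^2\Big(1-\frac{\pi}{2\sqrt3}\Big)\,.
\label{pole}
\end{equation}
We replace $1/E$ by $G$ in eq.~\eqref{one} and use $\partial G=-G^2\,\partial G^{-1}$. Expanding about $1/E$, the derivative with respect to $m^2$ gives the $X_f$, $X_s$ and $g_4$ terms of eq.~\eqref{X}. The derivative with respect to $g_3$ gives $\kappa^2g_d^2g_3Y_4$.

\paragraph{Dependence on $w$.}
At first order, a background $w$ shifts $m^2$ by $g_3w$ and $g_3$ by $g_4w$. These shifts produce the terms $g_3X$ and $Y_4$ of eq.~\eqref{Y}. The tree level mass $M^2=m_{\rm dm}^2+(m_5+g_dw)^2$ produces $2g_dm_5$. Finally, the chiral rotation that makes the mass real changes the vertex to $\Gamma\cos\phi+\sin\phi$, with $\tan\phi=(m_5+g_dw)/m_{\rm dm}$.

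By CP, $M$ is invariant under $(\phi,g_3)\to(-\phi,-g_3)$. Only the diagram with one $g_3$ vertex can thus have a term linear in $\phi$. It carries the factor $-\kappa^2g_d^3g_3$. Summing over the three positions of the scalar vertex gives the numerator
\begin{equation}
\phi\,\bar u_p\big[\hat k_2\hat k_1-2M(\hat k_1+\hat k_2)\big]u_p\;\to\;-\phi\,(k_1k_2+2pk_1+2pk_2)\,.
\end{equation}
The antisymmetric part of $\hat k_2\hat k_1$ integrates to zero. The contribution to $Y$ is $2\kappa^2g_d^4g_3{\bf W}$, with
\begin{equation}
{\bf W}=\int_{k_1,k_2}\frac{D_1+D_2-\frac12(E_1+E_2+E_3)+\frac32x}{D_1D_2E_1E_2E_3}
=2{\bf U}_1-{\bf U}_2-\frac12{\bf B}(0)^2+\frac32xK_2\,,
\end{equation}
where
\begin{equation}
{\bf U}_1=\int_k\frac{{\bf J}_x(k^2)}{DE}\,,\qquad {\bf U}_2=\int_k\frac{{\bf B}(D)}{DE}\,,\qquad
K_2=\int_{k_1,k_2}\frac1{D_1D_2E_1E_2E_3}\,.
\end{equation}
The finite parts are defined by ${\bf U}_i=U_i+{\bf B}(0)/\epsilon-1/2\epsilon^2+1/2\epsilon$. Hence ${\bf W}=W+1/2\epsilon$. The counterterm $\delta m_5=-\kappa^2g_d^3g_3/2\epsilon$ removes this pole and implies eq.~\eqref{m5}.

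In the notation of \cite{Martin03}, at external invariant $s=y$, our integrals are $U_1=U(y,x,x,x)$, $U_2=U(x,y,x,y)$, $K_1=M(x,y,y,x,y)$ and $K_2=M(x,x,y,y,x)$. That reference also gives their mass derivatives.

\paragraph{Scale independence.}
With $a=\kappa g_d^2$ and a prime for $\mu\,d/d\mu$, the one-loop running due to the dark sector is
\begin{gather*}
a'=(6+4n)a^2\,,\qquad x'=4nax\,,\qquad g_2'=(4na+\kappa g_4)g_2\,,\\
g_3'=(6na+3\kappa g_4)g_3\,,\qquad g_1'=2nag_1+2\kappa g_2g_3\,.
\end{gather*}
The explicit derivatives $\mu\partial_\mu$ of $X_q$, $X_f$, $X_s$, $Y_4$ and $W$ are $-6X_1$, $-8X_1-4x\dot X_1$, $0$, $-2X_1$ and $2$. Together with eq.~\eqref{m5}, they give $\cA'=0$ through two loops.

\section{Light and heavy mediator}
\label{limits}

\paragraph{Light mediator.}
Set $y=\mu^2=1$ and $\zeta_2=\pi^2/6$. For $x\to0$ the one-loop functions become
\begin{gather*}
B=2+\frac{D\ln D}{1-D}\,,\qquad e=-\frac1{1-D}-\frac{D\ln D}{(1-D)^2}\,,\qquad
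\omega=1-\frac1{2(1-D)}-\frac{D^2\ln D}{2(1-D)^2}\,,\\
\dot c=\frac1{1-D}+\frac{\ln D}{(1-D)^2}\,,\qquad
-\dot b=\frac{\ell+\ln D}{D}+\frac1{1-D}+\frac{\ln D}{D(1-D)^2}\,.
\end{gather*}
Also $J_y(z)=2+\frac{2-u}{u}\ln(1-u)$, so that
\begin{equation}
\cI[J_y]\to\int_0^1du\,\frac{2-u}{u}\,J_y=4\zeta_2-7\,,\qquad X_f\to16\zeta_2-28\,.
\end{equation}
Separating the ranges $u\sim1$ and $u\sim x$ gives
\begin{equation}
\int_0^1du\,\frac{1-u}{u}\varphi(\tau)\to(\ell-1)\varphi(0)+\int_0^1du\,\frac{1-u}{u}\big[\varphi(u)-\varphi(0)\big]
+\int_0^\infty\frac{dD}{D}\big[\varphi(D)-\varphi(0)\Theta(1-D)\big]\,.
\end{equation}
For $\varphi=-e$ the three terms are $\ell-1$, $1-\zeta_2$ and $0$. For the first integral of eq.~\eqref{Xc} they are $2\ell-2$, $-1$ and $4-2\zeta_2$, where $J_y$ enters only the last. The $\omega$ term of $R_1$ tends to
\[
-\omega(0)X_1+2\int_0^1du\,\frac{1-u}{u}\Big[\omega(u)-\frac12\Big]=\Big(\frac\ell2-1\Big)+(\zeta_2-2)\,.
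\]
In $R_2$, the two terms of the first integral give $2\zeta_2-4$ and $\ell+3-2\zeta_2$. The second integral tends to $-\int_0^1u\,\dot b(u)\,du=\ell-3$. The $K_1$ term is suppressed by $x$. Altogether,
\begin{equation}
X_c=4\ell-12+4\zeta_2\,,\quad R_1=\frac32\ell-3\,,\quad R_2=2\ell-4\,,\quad -\omega(0)X_1=\frac\ell2-1\,,
\end{equation}
and their sum is $8\ell-20+4\zeta_2$.

For $W$ we need the one-scale integrals at $x=0$. Omitting a factor $e^{\gamma_E\epsilon}$ per loop, they are ${\bf B}(0)=\Gamma(\epsilon)/(1-2\epsilon)$ and
\begin{equation}
{\bf U}_1=\frac{\Gamma(\epsilon)\Gamma(1-\epsilon)^2\Gamma(2\epsilon)\Gamma(1-4\epsilon)}{\Gamma(2-2\epsilon)\Gamma(2-3\epsilon)}\,,\qquad
(1-2\epsilon){\bf U}_2=\Gamma(\epsilon){\bf B}(0)-(1-4\epsilon){\bf U}_1\,.
\end{equation}
The last relation follows from integration by parts in the inner loop. Expansion gives $U_1=\frac{11}2+2\zeta_2$ and $U_2=\frac{11}2-2\zeta_2$. Since $K_2$ grows only logarithmically, $W\to\frac72+6\zeta_2$.

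The terms linear in $r$ follow from the expansion by regions \cite{BS}. Odd powers arise only when a soft loop, $k\sim r$, contains an on-shell fermion propagator. In such a loop $\int_k\chi(k^2)/2pk=\int_0^\infty dz\sqrt z\,\chi(z)$, defined by analytic continuation. This gives $B(0)=2-\pi r$ and the term $-3\pi r/2$ of $X_1$. In $\omega(0)$ the linear terms of $b$ and $e$ cancel.

If one loop is soft, its odd term is multiplied by the hard loop at zero momentum. This factor is $J_y(0)=0$ in $X_c$, and it also vanishes in $X_f$. In $R_1$ it is $\omega(0)=\frac12$, which gives $3\pi r/4$. The term $-\omega(0)X_1$ gives another $3\pi r/4$. If both loops are soft, eqs.~\eqref{C} and \eqref{rainbow} reduce at order $r^3$ to $\int_kJ_x(k^2)/2pk$. This is proportional to $\int_0^1dt\,[t(1-t)]^{-3/2}$, whose continuation is zero.

In $U_2$ the linear term is $-\pi rB(0)=-2\pi r$. In $U_1$, with $\alpha=t(1-t)$, it is
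\begin{equation}
\begin{aligned}
\int_0^\infty dz\,\frac{\sqrt z\,J_x(z)}{z+x}
&=-\pi r\Big\{\ell+2\int_0^1dt\Big[\frac1{\sqrt\alpha}-\ln(1+\sqrt\alpha)\Big]\Big\}\\
&=-\pi r\Big(\ell+2+\frac{2\pi}{\sqrt3}\Big)\,.
\end{aligned}
\end{equation}
Inserting these terms in eq.~\eqref{W} completes eq.~\eqref{light}.

The coefficient of $\ell$ can be checked without a two-loop integral. At $x=0$, the one-loop mass in a background $w$ is
\[
M^2=\bar M^2\big\{1+a\,(1-\lnb\bar M^2-8\sin^2\phi)\big\}\,,\qquad \bar M^2=m_{\rm dm}^2+g_d^2w^2\,.
\]
Thus $\partial M^2/\partial w^2=g_d^2(1-8a)$ is the $P^2\bar\psi\psi$ vertex of the low-energy theory. Closing the $P$ line on it gives $-a\ell(1-8a)$ in $X$, in agreement with eq.~\eqref{light}.

Eq.~\eqref{dirac} also shows that the one-loop Yukawa vertex between on-shell spinors is $-a\Gamma\int_kk^2/(EDD')$, where $D'$ contains the outgoing momentum. For small $x$ and zero momentum transfer it tends to $-aJ_y(0)\Gamma=0$. The fermion loop does not change the residue of $G$ in this limit. The squared on-shell coupling is therefore $Z^2g_d^2=g_d^2(1-a)$, as used in Sec.~\ref{DD}.

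\paragraph{Heavy mediator.}
Set $x=\mu^2=1$ and keep the first order in $y$. Then $X_1=-y$, $\omega(0)=\frac14$ and $X_f=4y\int_0^\infty dz\,z(2-\ln z)/(1+z)^3=2y$. The logarithm in $b$ and $c$ becomes $\ln[(1-t)(1+tD)]$, and eq.~\eqref{R12} gives
\begin{align}
R_1&=2y\int_0^1du\,\big\{u\,b(\tau_0)-c(\tau_0)+c(0)\big\}=2y\Big\{\Big(\frac{\zeta_2}{2}-\frac34\Big)-\Big(\frac54-\zeta_2\Big)\Big\}\,,\\
R_2&=y\int_0^\infty dD\,\Big\{\frac{2\dot c}{1+D}-\frac{(D+2)\,\dot b}{(1+D)^2}\Big\}=y\,\big\{(2-2\zeta_2)+(3-\zeta_2)\big\}\,.
\end{align}
So $R_1+R_2=y$. For the crossed diagram we expand eq.~\eqref{C} to second order in $p$ and average over its direction. Restoring $x$, we obtain the vacuum integrals
\begin{equation}
\begin{aligned}
C&=\frac{4y}{d}\int_{k_1,k_2}\frac1{E_1E_2}\Big\{\frac2{k_1^2k_{12}^2}+\frac1{2k_1^2k_2^2}-\frac{(k_1^2-k_2^2)^2}{2k_1^2k_2^2k_{12}^4}\Big\}\\
&=\frac{4y}{d}\,\frac{x^{-2\epsilon}}{\epsilon^2}\Big\{(1+3\epsilon)+\frac{1+2\epsilon}{2}-\frac{1+\epsilon}{2}+O(\epsilon^2)\Big\}\,.
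\end{aligned}
\end{equation}
Thus $-\partial_xC=2y(1/\epsilon+4)$. Adding the counterterm $2{\bf X}_1/\epsilon=-2y(1/\epsilon+\frac32)$ leaves $X_c=5y$. The total is $X_q=(5+1+\frac14)y$, which is eq.~\eqref{heavy}.

As a check, the fermion is free below the mediator mass, up to power corrections. Hence $\ln(M/m_{\rm dm})=a(\frac34-\frac12\lnb x)+O(a^2)$ depends on the masses only through $x/\mu^2$. Without closed fermion loops, the general equations of \cite{RGE} give $m_{\rm dm}'/m_{\rm dm}=-a+\frac74a^2$ and $a'=6a^2$. The condition $M'=0$ at $\mu^2=x$ then requires
\begin{equation}
\beta X=-a+\Big(\frac74+6\cdot\frac34\Big)a^2=-a+\frac{25}{4}a^2\,,
\end{equation}
which agrees with the direct calculation.

\end{document}
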